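\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{natbib}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\OPT{\mathrm{opt}}
\def\N{\mathcal{N}}
\def\PP{\mathcal{P}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}

\title{A Constant-Factor Approximation for Hard-Capacitated Facility Location with Half of the Triangle Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The standard constant-factor approximations for facility location with hard capacities require metric costs: in every $2\times2$ submatrix of the facility--client cost matrix, each entry is at most the sum of the other three. This fails when facilities differ in their vehicles, in the clients they may serve, or in the time at which they produce.
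We show that half of these inequalities suffice. If the facilities can be ranked so that the inequalities hold for the two entries of the higher-ranked facility, then there is a deterministic polynomial-time constant-factor approximation that violates no capacity. Equivalently, every facility may have its own metric, provided that the metrics are nested. With two metrics that are not nested, or with a ranking of the clients instead, the problem is as hard to approximate as set cover.
As applications, we obtain the first constant-factor approximations under hard capacities for facility location with facility-dependent transport rates, for priority facility location, and for multi-period production and distribution. For location routing with depot-dependent vehicles and arbitrary depot capacities, we obtain a constant factor up to an additive spanning-tree term.
\end{abstract}

\section{Introduction}\label{sec:intro}
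A distributor choosing among candidate depots seldom compares like with like. One site loads trailers, while another loads only vans. One warehouse is certified for all customers, and another for only some. A batch produced in March can meet the demand of May, but not conversely. In addition, each site has a limited output, which cannot be increased by opening the site twice. This paper studies facility location when such differences and such limits occur together.

An instance of capacitated facility location (CFL) consists of facilities $U=\{1,\dots,m\}$ and a set $J$ of $n$ clients, disjoint from $U$. Client $j$ has demand $d_j\in\mathbb N^+$. Facility $i$ has capacity $b_i\in\mathbb N^+$ and opening cost $\phi_i\in\mathbb Q_{\ge0}$, and serving one unit of $j$ from $i$ costs $c_{ij}\in\mathbb Q_{\ge0}\cup\{\infty\}$. A solution opens a set of facilities and assigns all demand to them. Demands may be split. Capacities are hard: facility $i$ opens at most once and serves at most $b_i$ units. The objective is to minimize the total opening and assignment cost.

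With arbitrary costs, the CFL contains set cover. The costs are \emph{metric} if, for all facilities $i,i'$ and clients $j,j'$,
\begin{equation}\label{eq:tri}
 c_{ij}\le c_{ij'}+c_{i'j'}+c_{i'j}.
\end{equation}
For metric costs, \citet{PTW} obtained a constant factor by local search, and \citet{ASS} obtained one by linear programming (LP). Recently, \citet{ZX} obtained a constant factor under hard capacities when transportation is bought in cables or vehicles of a common capacity $Q$. Their result covers the airport and railway problem, multiple-depot split delivery routing with limited fleets, and location routing in which every depot capacity is at least $Q$.

The common capacity is essential to their approach. A vehicle of capacity $Q$ moves one unit at a cost of $1/Q$ per unit of distance, so their algorithm can use a metric CFL instance. If depot $i$ has vehicles of capacity $Q_i$, or is too small to fill a vehicle, then distances are scaled differently at different depots. Inequality~\eqref{eq:tri} then fails, and no constant factor was known even for the underlying location problem. However, \eqref{eq:tri} still holds whenever $i$ has the larger vehicles. We show that this is enough.

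\begin{definition}[Ordered costs]\label{def:ordered}
The costs are \emph{ordered} if \eqref{eq:tri} holds for all $j,j'\in J$ whenever $i\ge i'$. The CFL with ordered costs is denoted by O-CFL.
\end{definition}

Thus we keep two of the four inequalities in each $2\times2$ submatrix. If a suitable numbering of the facilities exists, it can be found by repeatedly removing a facility that may be ranked above all remaining ones. Besides the metric CFL, the O-CFL contains the following three problems.

\begin{enumerate}
\item In the CFL with \emph{transport rates}, the cost is $c_{ij}=\sigma_i\dist(i,j)$ for a metric $\dist$ and arbitrary rates $\sigma_i\ge0$. Adding one free facility of rate zero to a metric instance already gives the CFL with outliers, for which a constant factor was found only recently \citep{Dabas}.

\item In the \emph{priority} CFL, facilities and clients have levels, and a client must be served by facilities of at least its own level. Constant factors were known without capacities \citep{RS04,Mahdian}.

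\item In \emph{capacitated production and distribution}, plants in a metric space pay a setup cost and have a production limit in each period. Goods are stored until they are needed and are shipped to customers. One period gives the metric CFL, and one location gives capacitated lot-sizing.
\end{enumerate}

\subsection{Our Results}\label{sec:results}
Our main result, Theorem~\ref{thm:main}, is a deterministic polynomial-time $\Gamma$-approximation for the O-CFL with $\Gamma=1344$. Demands and capacities may be given in binary. The constant is chosen to keep the proof short.

To our knowledge, this gives the first constant-factor approximation for each of the three problems above (Section~\ref{sec:applications}). All three results allow penalties and outliers. At a further factor of $4$, they allow arbitrary nondecreasing load-dependent facility costs.

The ranking of the facilities cannot be replaced by either of two natural alternatives (Theorem~\ref{thm:hard}). The problem is set-cover hard if the facilities form two classes, each with metric costs. It is also set-cover hard, even without capacities, if the two retained inequalities are those of one client rather than one facility.

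For location routing with depot-dependent vehicles and arbitrary hard depot capacities, we obtain cost $O(\OPT)+O(K\tau)$. Here $\tau$ is the cost of a minimum spanning tree of the clients, and $K$ is the number of vehicle capacities after rounding to powers of two. The additive term vanishes for full truckloads. We do not know how to remove it in general, so a pure constant factor for this routing problem remains open.

The difficulty in the O-CFL is the following. Algorithms for the metric CFL move demand along alternating paths and then use \eqref{eq:tri} to shortcut these paths. With ordered costs, a path that passes through a facility ranked above its first facility cannot be shortcut. Its flow is limited by the amounts currently assigned along it, so the rounding takes place in a network with bottlenecks.

We proceed in two steps. First, we find a fractional solution that leaves slack at every bottleneck, or else a violated inequality (Section~\ref{sec:separation}). This step works for arbitrary costs. Second, we tentatively open many facilities and close them by using the slack, always along a shortest available route (Section~\ref{sec:rounding}). Shortest routes ensure that the flow along a route is charged only near its two ends, however many bottlenecks it crosses.

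\subsection{Related Work}\label{sec:related}
\paragraph{Hard capacities.}
For the metric CFL, local search gives a ratio of $5+\varepsilon$ \citep{BGG}, and it extends to load-dependent facility costs \citep{MP}. Outliers were introduced to facility location by \citet{CKMN}. With hard capacities and arbitrary opening costs, \citet{Dabas} obtained the ratio $60/11+\varepsilon$. For these special cases, the known constants are much smaller than ours. Arbitrary costs admit logarithmic ratios through submodular covering \citep{BKP}, and Monge costs can be handled by dynamic programming \citep{PW}.

\paragraph{Linear programming.}
We use the round-or-cut method of \citet{CFLP}. The idea of assigning part of the demand to facilities with large fractional openings, and routing the rest by a multicommodity flow, is due to \citet{ASS}; it is also used by \citet{Kao} and \citet{ZX}. In our program, the partial assignment is a variable and the commodities are indexed by facilities. Our inequality comes from an instance with penalties, as do the different inequalities of \citet{DL} for capacitated $k$-median.

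\paragraph{Heterogeneous facilities and vehicles.}
Without capacities, an ordering of the facilities was used by \citet{SSL} for service installation costs, and nested metrics were used by \citet{RRBS} for the multiple-depot traveling salesman problem. Vehicles of different speeds have been studied under the makespan objective \citep{GMNR}. Our rounding combines payments in the style of \citet{JV} with a two-pass construction of a semi-kernel in a directed graph, whose existence was proved by \citet{CL}.

\section{Preliminaries}\label{sec:prelim}
For $S\subseteq U$, let $\Phi(S)=\sum_{i\in S}\phi_i$, and let $C(S)$ be the minimum cost of assigning all demand to $S$, with $C(S)=\infty$ if this is impossible. An optimal assignment can be chosen integral and found by minimum-cost flow. Let $\OPT=\min_S(\Phi(S)+C(S))$ and $(a)_+=\max\{a,0\}$.

We assume that $J\ne\emptyset$ and that $Z=\Phi(U)+C(U)$ is finite. After scaling, all finite costs are integers. Replacing each $c_{ij}$ by $\min\{c_{ij},\Gamma Z+1\}$ preserves Definition~\ref{def:ordered}, and an integral solution of cost at most $\Gamma Z$ uses no modified entry. We may therefore assume that all costs are finite integers.

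\paragraph{The layered network.}
For $k\in U$, let $V_k=J\cup\{1,\dots,k\}$. Let $\rho_k$ be the shortest-path distance on $V_k$ in the undirected complete bipartite graph with edge lengths $c_{ij}$, $i\le k$. Then $\rho_{k+1}\le\rho_k$ on $V_k$. The network $\N$ has a node $(v,k)$, in \emph{layer} $k$, for each $k\in U$ and $v\in V_k$. It has three kinds of arcs:
\begin{itemize}
\item a \emph{horizontal arc} $(u,k)\to(v,k)$ of length $\rho_k(u,v)$ for distinct $u,v\in V_k$;
\item a \emph{down arc} $(v,k+1)\to(v,k)$ of length zero for $k<m$ and $v\in V_k$;
\item an \emph{up arc} $(j,k)\to(j,k+1)$ of length zero for $k<m$ and $j\in J$.
\end{itemize}
Let $E_j$ be the set of up arcs at client $j$, and let $E=\bigcup_jE_j$. We identify facility $i$ with node $(i,i)$ and client $j$ with node $(j,1)$.

\begin{lemma}\label{lem:walk}
(a) A walk from $(u,k')$ to $(v,k'')$ that visits no layer above $k$ has length at least $\rho_k(u,v)$.
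(b) If the costs are ordered, then $\rho_i(i,j)=c_{ij}$ for all $i\in U$ and $j\in J$.
\end{lemma}
\begin{proof}
Every horizontal arc of the walk is at least as long as the $\rho_k$-distance between its ends, and the other arcs do not change the first coordinate. This proves (a).

For (b), take a shortest $i$--$j$ path with the fewest edges in the bipartite graph on $V_i$. If it has more than one edge, it starts with $i,j',i',j''$ for some $i'\le i$. By \eqref{eq:tri}, the edge $ij''$ can replace these three edges, a contradiction.
\end{proof}

Thus each facility $i$ pays according to its own metric $\rho_i$, and these metrics are nested. Conversely, nested metrics give ordered costs by the triangle inequality.

\paragraph{Flows and partial assignments.}
A \emph{flow from} $S\subseteq U$ is a nonnegative arc vector $f$ in $\N$ that has nonnegative net outflow at each facility of $S$, has net inflow $f(j)\ge0$ at each client $j$, and is conserved elsewhere. The net outflow at a facility is its \emph{load}. We write $f(e)$ for the flow on arc $e$, set $|f|=\sum_jf(j)$, and let $L(f)$ be the sum over all arcs of flow times length.

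A \emph{partial assignment} to $H\subseteq U$ is a pair $(x,D)\ge0$ with
\[
 \sum_{g\in H}x_{gj}+D_j=d_j\quad(j\in J),\qquad \sum_{j\in J}x_{gj}\le b_g\quad(g\in H).
\]
Let $c(x)=\sum_{g,j}c_{gj}x_{gj}$. For the up arc $e$ from $(j,k)$ to $(j,k+1)$, let $z_e(x)=\sum_{g\in H:\,g>k}x_{gj}$. These amounts are the bottlenecks: flow can climb at $j$ only by taking over demand of $j$ from a higher facility.

\begin{lemma}\label{lem:convert}
Let the costs be ordered, let $(x,D)$ be a partial assignment to $H$, and let $f$ be a flow from $S\subseteq U\setminus H$. Suppose that each $r\in S$ has load at most $b_r$, that $f(j)=D_j$ for all $j$, and that $f(e)\le z_e(x)$ for all $e\in E$. Then $C(H\cup S)\le c(x)+L(f)$.
\end{lemma}
\begin{proof}
For each $g$ and $j$, send $x_{gj}$ units from $(g,g)$ horizontally to $(j,g)$ and then down to $(j,1)$. The down arc opposite to $e\in E$ carries $z_e(x)$ units. Add $f$, and cancel the flow on each up arc against its opposite arc. The result is a flow from $H\cup S$ that respects the facility capacities, delivers all demand, uses no up arc, and has length $c(x)+L(f)$.

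Decompose it into paths and cycles. A path from facility $i$ to client $j$ visits no layer above $i$, so its length is at least $c_{ij}$ by Lemma~\ref{lem:walk}.
\end{proof}

This lemma is the only place where the algorithm's analysis uses Definition~\ref{def:ordered}.

\section{Reduction to Spread Solutions via Prices}\label{sec:separation}
For an integer budget $B\ge0$, let $\PP_B\subseteq[0,1]^U$ be the convex hull of the incidence vectors of all $S$ with $\Phi(S)+C(S)\le B$. It is nonempty exactly when $B\ge\OPT$. We use the following consequence of the ellipsoid method \citep{GLS}; see also \citet[Lemma~2]{ZX}.

\begin{lemma}[Round or cut]\label{lem:ellipsoid}
Suppose that a polynomial-time procedure, given a rational vector $y$, returns either a solution or an inequality that is valid for $\PP_B$ and violated by $y$. Then in polynomial time we can obtain a solution from the procedure or conclude that $\PP_B$ is empty.
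\end{lemma}

\subsection{Spread Solutions}
Fix a rational vector $y\in[0,1]^U$ such that $A=B-\sum_i\phi_iy_i$ is nonnegative. Let
\[
 H=\{i\in U: y_i\ge\tfrac16\text{ or }\phi_i=0\},\qquad R=U\setminus H,\qquad w_r=6y_r<1\quad(r\in R).
\]
We will open all of $H$ and choose among the facilities of $R$.

\begin{definition}[Spread solution]\label{def:spread}
A \emph{spread solution} consists of a partial assignment $(x,D)$ to $H$ and a flow $f^r$ from $\{r\}$ for each $r\in R$, such that
\begin{align}
 \textstyle\sum_{r}f^r(j)&=D_j &&(j\in J),\label{eq:cover}\\
 f^r(j)&\le w_rD_j &&(r\in R,\ j\in J),\label{eq:client}\\
 |f^r|&\le w_rb_r/4 &&(r\in R),\label{eq:fac}\\
 f^r(e)&\le w_rz_e(x)/4 &&(r\in R,\ e\in E),\label{eq:arc}\\
 \textstyle\sum_{r}f^r(e)&\le z_e(x)/4 &&(e\in E).\label{eq:joint}
\end{align}
Its cost is $c(x)+\sum_rL(f^r)$.
\end{definition}

Since $w$ is fixed, these constraints are linear in $x$, $D$, and the arc flows. A cheapest spread solution is therefore given by an LP of polynomial size.

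\subsection{Finding a Spread Solution or an Inequality}
\begin{lemma}[Separation]\label{lem:separation}
In polynomial time, we can find either a spread solution of cost at most $2A$ or an inequality that is valid for $\PP_B$ and violated by $y$.
\end{lemma}
\begin{proof}
Suppose that no spread solution costs at most $2A$. We use the dual of the LP to define client penalties, and we solve the assignment problem for $H$ with these penalties. We then bound how much each facility of $R$ can reduce its value.

\paragraph{Multipliers.}
The dual LP is feasible because all costs are nonnegative. Whether or not the primal is feasible, we can thus compute a dual solution of value greater than $2A$. Let $a_j\in\mathbb Q$ and $\gamma_{rj},\beta_r,\gamma_{re},\gamma_e\ge0$ be its multipliers for \eqref{eq:cover}--\eqref{eq:joint}, in this order. For a node $\nu$ of $\N$, let $p_r(\nu)$ be $\beta_r$ plus the distance from $r$ to $\nu$ when each up arc $e$ has length $\gamma_e+\gamma_{re}$. For a partial assignment, let
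\[
 \Theta(x)=\sum_rw_rb_r\beta_r+\sum_{e\in E}z_e(x)\Bigl(\gamma_e+\sum_rw_r\gamma_{re}\Bigr).
\]
The Lagrangian obtained by relaxing \eqref{eq:cover}--\eqref{eq:joint} exceeds $2A$ for every partial assignment and all flows. Adding one unit of $f^r$ along a path attaining $p_r(j)$ changes it by $p_r(j)+\gamma_{rj}-a_j$. Since the flows are unbounded,
\begin{equation}\label{eq:dual-path}
 \gamma_{rj}\ge a_j-p_r(j)\qquad(r\in R,\ j\in J).
\end{equation}
Define the penalties $\mu_j=(a_j-\sum_rw_r\gamma_{rj})_+$. Setting all flows to zero shows that every partial assignment satisfies
\begin{equation}\label{eq:dual-base}
 c(x)+\sum_j\mu_jD_j>2A+\frac{\Theta(x)}4.
\end{equation}

\paragraph{Prices.}
Let $(x,D)$ now be a partial assignment minimizing the left side of \eqref{eq:dual-base}. Write $z_e=z_e(x)$, $\Pi_j=\mu_jD_j+\sum_gc_{gj}x_{gj}$, and $\Pi=\sum_j\Pi_j$. By duality for this transportation problem, there are prices $\pi_g\ge0$ for $g\in H$ and $u_j=\min\{\mu_j,\min_{g\in H}(\pi_g+c_{gj})\}$ for $j\in J$ such that
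\begin{equation}\label{eq:slack}
 x_{gj}>0\Rightarrow u_j=\pi_g+c_{gj},\qquad
 D_j>0\Rightarrow u_j=\mu_j,\qquad
 \pi_g>0\Rightarrow\sum_jx_{gj}=b_g.
\end{equation}
Let $R_j=\{r\in R:p_r(j)<u_j\}$ be the facilities that undercut the price of $j$. We claim that
\begin{equation}\label{eq:rare}
 \sum_{r\in R_j}w_r<1.
\end{equation}
If $R_j\ne\emptyset$, then $0<u_j\le\mu_j$, so $\sum_rw_r\gamma_{rj}=a_j-\mu_j\le a_j-u_j$. By \eqref{eq:dual-path}, each $r\in R_j$ has $\gamma_{rj}>a_j-u_j\ge0$. These two bounds imply \eqref{eq:rare}.

\paragraph{The inequality.}
For $r\in R$, let
\[
 \ell_r=b_r\beta_r+\sum_{e\in E}z_e\gamma_{re}+\sum_{j:\,r\in R_j}\Bigl(2\Pi_j+\sum_{e\in E_j}z_e\gamma_e\Bigr).
\]
We return the following inequality in the variables $Y$:
\begin{equation}\label{eq:cut}
 B-\sum_{i\in U}\phi_iY_i+\sum_{r\in R}\ell_rY_r\ge\Pi.
\end{equation}
By \eqref{eq:rare} and \eqref{eq:dual-base}, $\sum_rw_r\ell_r\le\Theta(x)+2\Pi<6\Pi-8A$. Dividing by $6$ and using $A\ge0$ gives $A+\sum_r\ell_ry_r<\Pi$. Hence $y$ violates \eqref{eq:cut}.

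\paragraph{Validity.}
Let $S$ satisfy $\Phi(S)+C(S)\le B$, and let $O=S\cap R$. It suffices to show that $C(S)\ge\Pi-\sum_{r\in O}\ell_r$. Lower the prices to
\[
 u'_j=\min\Bigl\{u_j,\min_{r\in O}p_r(j)\Bigr\},\qquad
 \pi'_g=\min\Bigl\{\pi_g,\min_{r\in O}p_r(g)\Bigr\}.
\]
They are nonnegative. Every facility $i$ reaches client $j$ by a horizontal arc of length at most $c_{ij}$ followed by down arcs. Therefore $u'_j\le\pi'_g+c_{gj}$ for $g\in H$, and $u'_j\le\beta_r+c_{rj}$ for $r\in O$. Summing these bounds over an optimal assignment to $S$ gives
\[
 C(S)\ge\sum_jd_ju'_j-\sum_{g\in H}b_g\pi'_g-\sum_{r\in O}b_r\beta_r.
\]
Since $\pi'_g\le\pi_g$, \eqref{eq:slack} yields $b_g\pi'_g=\sum_jx_{gj}\pi'_g$. Thus
\begin{equation}\label{eq:perclient}
 C(S)\ge\sum_j\Pi'_j-\sum_{r\in O}b_r\beta_r,\qquad\text{where}\quad
 \Pi'_j=D_ju'_j+\sum_{g\in H}x_{gj}(u'_j-\pi'_g).
\end{equation}

There are two cases for a client $j$. If $O\cap R_j=\emptyset$, then $u'_j=u_j$, and \eqref{eq:slack} gives $\Pi'_j\ge\Pi_j$.

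Otherwise, $u'_j=p_r(j)$ for some $r\in O\cap R_j$. From $j$, we can reach $g\in H$ by climbing to $(j,g)$ and taking one horizontal arc. Hence $\pi'_g-u'_j\le p_r(g)-p_r(j)$ is at most $c_{gj}$ plus the sum of $\gamma_e+\gamma_{re}$ over the arcs of this climb. Multiplying by $x_{gj}$ and summing over $g$ gives
\[
 \Pi'_j\ge-\sum_gc_{gj}x_{gj}-\sum_{e\in E_j}z_e(\gamma_e+\gamma_{re})
 \ge\Pi_j-\Bigl(2\Pi_j+\sum_{e\in E_j}z_e(\gamma_e+\gamma_{re})\Bigr).
\]
The terms in the last parentheses occur in $\ell_r$, and different clients use different terms. Substituting both cases into \eqref{eq:perclient} proves the claim.
\end{proof}

\section{Rounding a Spread Solution}\label{sec:rounding}
Fix a spread solution, and write $z_e=z_e(x)$ and $L=\sum_rL(f^r)$. Facilities with $w_r=0$ send no flow and clients with $D_j=0$ receive none. We ignore both below, but keep their nodes in $\N$. If no client remains, opening $H$ suffices.

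Decompose each $f^r$ into polynomially many simple paths, discarding cycles. Let $\mathcal F_r$ be the set of these paths. A path $P\in\mathcal F_r$ carries $f_P>0$ units from $r$ to a client $j(P)$ and has length $\len(P)$.

\paragraph{Overview of the rounding.}
We first give each client a value $\alpha_j$ from which the facilities are paid (Section~\ref{sec:pay}). One client may pay many facilities, so we cannot open all that are paid. We then close facilities by transferring their loads to others, one cost scale at a time (Section~\ref{sec:close}). At each scale, the payments to the remaining facilities can be charged to the clients and the transfers (Section~\ref{sec:count}). Summing over the scales proves the main theorem (Section~\ref{sec:main}).

\subsection{Paying for Facilities}\label{sec:pay}
Let $\lambda_0$ be the largest integer power of two that is at most $\min_r\phi_r/b_r$. Initially all clients are \emph{active} and all facilities are \emph{unpaid}. For $\lambda=\lambda_0,2\lambda_0,4\lambda_0,\dots$, while a client is active, perform the following steps.
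\begin{enumerate}
\item Set $\alpha_j=\lambda$ for every active client $j$.
\item Declare an unpaid facility $r$ \emph{paid}, and set $t_r=\lambda$, if
\begin{equation}\label{eq:paid}
 \sum_{P\in\mathcal F_r:\ \len(P)\le\alpha_{j(P)}}f_P\,\alpha_{j(P)}\ge w_r\phi_r.
\end{equation}
\item Deactivate every client $j$ that receives at least $D_j/2$ from paid facilities.
\end{enumerate}
Set $t_r=\infty$ if $r$ is never paid. We call the values taken by $\lambda$ the \emph{scales}; all sums over $\lambda$ range over them.

By \eqref{eq:fac}, no facility is paid at scale $\lambda_0$. A client that stays active has a path $P$ from an unpaid facility $r$, which forces $\lambda<\max\{\len(P),w_r\phi_r/f_P\}$. Hence there are polynomially many scales.

From now on, $\alpha_j$ denotes the final value. Define
\[
 \Lambda=\sum_jD_j\alpha_j,\qquad
 D(\lambda)=\sum_{j:\,\alpha_j\ge\lambda}D_j,\qquad
 n_r(\lambda)=\frac1{w_r}\sum_{P\in\mathcal F_r:\ \len(P)\le\lambda\le\alpha_{j(P)}}f_P.
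\]
Summing a geometric series gives
\begin{equation}\label{eq:geometric}
 \sum_\lambda\lambda D(\lambda)\le2\Lambda.
\end{equation}

\begin{lemma}\label{lem:pay}
We have $\Lambda\le4(L+\sum_rw_r\phi_r)$. Moreover, $\phi_r\le\sum_{\lambda\le t_r}\lambda\,n_r(\lambda)$ for every paid facility $r$.
\end{lemma}
\begin{proof}
Call $P\in\mathcal F_r$ \emph{late} if $t_r\ge\alpha_{j(P)}$. Client $j$ was still active after scale $\alpha_j/2$, so late paths bring it more than $D_j/2$ units. Thus $\Lambda\le2\sum_{P\text{ late}}f_P\alpha_{j(P)}$.

Consider the last scale at which $r$ failed the test \eqref{eq:paid}. At that scale, the client of each late path $P\in\mathcal F_r$ had value at least $\alpha_{j(P)}/2$. Hence the late paths of $r$ with $\len(P)\le\alpha_{j(P)}/2$ satisfy $\sum f_P\alpha_{j(P)}\le2w_r\phi_r$. Its other late paths satisfy $\sum f_P\alpha_{j(P)}\le2L(f^r)$. This proves the first claim.

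When $r$ was paid, the client of $P$ had value $\lambda=\min\{\alpha_{j(P)},t_r\}$. If $P$ contributed to \eqref{eq:paid}, it contributed $f_P\lambda$ and is counted in $n_r(\lambda)$. This proves the second claim.
\end{proof}

\subsection{Closing Facilities along Shortest Routes}\label{sec:close}
\paragraph{The initial flow.}
Keep the paths $P\in\mathcal F_r$ with $t_r\le\alpha_{j(P)}$. They bring between $D_j/2$ and $D_j$ units to each client $j$. Scale the kept paths to $j$ by a common factor of at most $2$, so that they bring exactly $D_j$.

The resulting flow has length at most $2L$. By \eqref{eq:fac} and \eqref{eq:joint}, facility $r$ has load at most $b_r/2$, and up arc $e$ carries at most $z_e/2$. The facilities with $t_r\ge\lambda$ serve only clients with $\alpha_j\ge\lambda$, so their total load is at most $D(\lambda)$.

\paragraph{Transfers.}
Give each facility $r$ a \emph{reserve} of $b_r/2$ and each up arc $e$ a reserve of $z_e/2$. Reserves are never replenished. A facility is \emph{live} while its load is positive. Once its load is zero, it takes no further part.

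A walk is \emph{ascending} if it uses only horizontal arcs and up arcs of positive reserve. A walk that is ascending at some time was ascending at all earlier times. A \emph{route} from $r'$ to $r$ is an ascending walk from $r'$ to a node $(r,k)$ in any layer $k$.

To \emph{transfer} along a route, let $\varepsilon$ be the minimum of the load of $r$, the reserve of $r'$, and the reserves of the up arcs of the route. Send $\varepsilon$ units along the route and then down to $(r,r)$, and subtract $\varepsilon$ from these reserves. This moves $\varepsilon$ units of load from $r$ to $r'$.

\paragraph{Rounds.}
We perform one round for each scale $\lambda$, from the largest to the smallest. A round has two passes. At the start of each pass, the live facilities with $t_r<\lambda$ are \emph{suppliers}, and those with $t_r\ge\lambda$ are \emph{targets}. While a live target remains, do the following.
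\begin{itemize}
\item Find a shortest route among all routes from suppliers of positive reserve to live targets. If one exists and has length at most $4\lambda$, transfer along it.
\item Otherwise, turn one live target into a supplier. Choose the one of smallest index in the first pass, and the one of largest index in the second pass.
\end{itemize}
Let $S_\lambda$ be the set of live facilities with $t_r\ge\lambda$ at the end of round $\lambda$. Let $S$ be the set of all live facilities after the last round. We open $H\cup S$.

\begin{lemma}\label{lem:close}
The procedure runs in polynomial time and has the following properties.
\begin{enumerate}
\item[(a)] Round $\lambda$ transfers at most $2D(\lambda)$ units.
\item[(b)] $C(H\cup S)\le c(x)+2L+16\Lambda$.
\item[(c)] At the end of round $\lambda$, no $r\in S_\lambda$ of positive reserve has a route of length at most $4\lambda$ to another $r'\in S_\lambda$.
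\end{enumerate}
\end{lemma}
\begin{proof}
Each transfer permanently reduces a load or a reserve to zero, so there are at most $2m+nm$ transfers. All amounts share the common denominator of the initial loads and reserves. The running time is therefore polynomial.

Up to the end of round $\lambda$, no facility with $t_r<\lambda$ has been a target, so none has lost load. The total load is constant. Hence the targets have total load at most $D(\lambda)$ at the start of either pass. Each transfer reduces this total by the amount transferred, which proves (a).

The reserves ensure that the final flow is a flow from $S$ satisfying Lemma~\ref{lem:convert}. By (a) and \eqref{eq:geometric}, the transfers add length at most $\sum_\lambda4\lambda\cdot2D(\lambda)\le16\Lambda$. This proves (b).

For (c), both $r$ and $r'$ were turned into suppliers in both passes. In one of the passes, $r$ was turned first. The route would then have been available when $r'$ was turned, a contradiction.
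\end{proof}

\subsection{Counting the Remaining Payments}\label{sec:count}
Let $M(\lambda)$ be the total amount transferred in round $\lambda$ and all earlier rounds. The next lemma bounds the payments of scale $\lambda$ to the remaining facilities, independently of the number of layers.

\begin{lemma}\label{lem:count}
For every scale $\lambda$, we have $\sum_{r\in S_\lambda}n_r(\lambda)\le2D(\lambda)+\frac92M(\lambda)$.
\end{lemma}
\begin{proof}
Consider the reserves at the end of round $\lambda$. A facility $r\in S_\lambda$ of zero reserve has supplied $b_r/2$ units in transfers, while $n_r(\lambda)\le b_r/4$ by \eqref{eq:fac}. These facilities contribute at most $M(\lambda)/2$. Let $S'$ contain the other facilities of $S_\lambda$.

\paragraph{Disjoint neighborhoods.}
For $r\in S'$, let $\delta_r(v,k)$ be the minimum length of an ascending walk from $r$ to some $(v,k')$ with $k'\ge k$, or $\infty$ if there is none. Let $\psi_r=(2\lambda-\delta_r)_+$, so $\psi_r(r,r)=2\lambda$.

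Since the metrics are nested, $\psi_r$ changes along a horizontal arc by at most its length. It does not decrease along a down arc. Along an up arc $e$, it decreases by some amount $\Delta_r(e)\ge0$, and $\Delta_r(e)=0$ if $e$ has positive reserve.

The functions $\psi_r$ have disjoint supports. Otherwise, distinct $r,r'\in S'$ have ascending walks of length less than $2\lambda$ to nodes $(v,k)$ and $(v,k')$, say with $k\ge k'$. By Lemma~\ref{lem:walk}(a), $\rho_k(v,r')<2\lambda$. Extending the walk of $r$ horizontally to $(r',k)$ then contradicts Lemma~\ref{lem:close}(c).

Consequently, $\psi=\sum_{r\in S'}\psi_r$ is also the pointwise maximum of these functions. It takes values in $[0,2\lambda]$ and changes along a horizontal arc by at most its length. Along an up arc $e$, it decreases by $\Delta(e)=\sum_{r\in S'}\Delta_r(e)$.

\paragraph{Charging paths.}
Let $P$ be counted in $n_r(\lambda)$, where $r\in S'$. The function $\psi_r$ starts at $2\lambda$ and loses at most $\len(P)\le\lambda$ on the horizontal arcs of $P$. Therefore
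\[
 \lambda\le\psi_r(j(P),1)+\sum_{e\in P\cap E}\Delta_r(e).
\]
Multiply by $f_P/w_r$, and sum over these paths and over $r\in S'$. By \eqref{eq:client} and \eqref{eq:arc},
\begin{equation}\label{eq:charge}
 \lambda\sum_{r\in S'}n_r(\lambda)\le2\lambda D(\lambda)+\sum_{e\in E}\frac{z_e}4\,\Delta(e).
\end{equation}
An arc with $\Delta(e)>0$ has zero reserve, so the transfers so far have sent exactly $z_e/2$ units through it. If a transfer sent $\varepsilon_W$ units along route $W$, the last sum in \eqref{eq:charge} thus equals
\begin{equation}\label{eq:routes}
 \frac12\sum_W\varepsilon_W\sum_{e\in W\cap E}\Delta(e),\qquad\text{where}\quad\sum_W\varepsilon_W=M(\lambda).
\end{equation}

\paragraph{Each route is charged only near its ends.}
Fix such a route $W$. It may come from an earlier round and be much longer than $\lambda$. Let $e$ be an up arc of $W$ with tail $(v,k)$ and $\Delta_r(e)>0$ for some $r\in S'$. Then $\delta_r(v,k)<\min\{2\lambda,\delta_r(v,k+1)\}$. Hence $r$ has an ascending walk $W_r$ of length less than $2\lambda$ that ends at $(v,k)$ itself. Split $W$ at this node into a prefix and a suffix.

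When $W$ was chosen, $W_r$ was ascending, and $r$ was live and had positive reserve. At that time, $r$ was either a supplier or a target.
\begin{itemize}
\item If $r$ was a supplier, then $W_r$ followed by the suffix was a competing route. Since $W$ was shortest, its prefix has length less than $2\lambda$.
\item If $r$ was a target, then the prefix followed by the horizontal arc to $(r,k)$ was a competing route. This arc has length less than $2\lambda$ by Lemma~\ref{lem:walk}(a). Since $W$ was shortest, its suffix has length less than $2\lambda$.
\end{itemize}
Up arcs have length zero. Thus all arcs of $W$ with $\Delta(e)>0$ lie in one initial and one final segment of $W$, each of length less than $2\lambda$.

On either segment, $\psi$ starts at no more than $2\lambda$. It increases by at most $2\lambda$ in total, because the segment has no down arcs. Its total decrease on the segment is therefore at most $4\lambda$. It follows that $\sum_{e\in W\cap E}\Delta(e)\le8\lambda$.

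By \eqref{eq:charge} and \eqref{eq:routes}, $\sum_{r\in S'}n_r(\lambda)\le2D(\lambda)+4M(\lambda)$. Adding the facilities of zero reserve completes the proof.
\end{proof}

\subsection{Cost Analysis and Proof of the Main Theorem}\label{sec:main}
\begin{lemma}[Rounding]\label{lem:round}
Given a spread solution, we can find in polynomial time a set $S\subseteq R$ with
\[
 \Phi(S)+C(H\cup S)\le c(x)+226L+224\sum_{r\in R}w_r\phi_r.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:close}(a), $M(\lambda)\le2\sum_{\lambda'\ge\lambda}D(\lambda')$. With \eqref{eq:geometric}, this gives
\[
 \sum_\lambda\lambda M(\lambda)\le4\sum_{\lambda'}\lambda'D(\lambda')\le8\Lambda.
\]
Every $r\in S$ is paid and belongs to $S_\lambda$ for all $\lambda\le t_r$. By Lemmas~\ref{lem:pay} and~\ref{lem:count},
\[
 \Phi(S)\le\sum_\lambda\lambda\sum_{r\in S_\lambda}n_r(\lambda)\le2\cdot2\Lambda+\frac92\cdot8\Lambda=40\Lambda.
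\]
Together with Lemma~\ref{lem:close}(b), the total is at most $c(x)+2L+56\Lambda$. The claim follows from the bound on $\Lambda$ in Lemma~\ref{lem:pay}.
\end{proof}

\begin{theorem}\label{thm:main}
The O-CFL admits a deterministic polynomial-time $\Gamma$-approximation for $\Gamma=1344$, with demands and capacities encoded in binary.
\end{theorem}
\begin{proof}
Fix an integer budget $B$ and a rational vector $y$. If $y\notin[0,1]^U$ or $\sum_i\phi_iy_i>B$, return the violated inequality. Otherwise, apply Lemma~\ref{lem:separation}. If it returns a spread solution, apply Lemma~\ref{lem:round}. Since $\Phi(H)\le6\sum_{i\in H}\phi_iy_i$ and $c(x)+L\le2A$, the resulting solution costs at most
\[
 6\sum_{i\in H}\phi_iy_i+1344\sum_{r\in R}\phi_ry_r+452A\le1344B.
\]
By Lemma~\ref{lem:ellipsoid}, we can therefore find a solution of cost at most $\Gamma B$ or conclude that $B<\OPT$.

The run with $B=Z$ succeeds. Binary search gives an integer $B$ such that the run with $B$ succeeds, and either $B=0$ or the run with $B-1$ fails. Since $\OPT$ is an integer, $B\le\OPT$.
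\end{proof}

The next theorem shows that the hypothesis cannot be replaced by two closely related ones.

\begin{theorem}\label{thm:hard}
Unless $\mathrm P=\mathrm{NP}$, the CFL has no polynomial-time $o(\log(n+m))$-approximation in either of the following cases.
\begin{enumerate}
\item[(a)] The facilities form two classes, and the costs of each class are metric.
\item[(b)] Capacities are unlimited, and the clients are numbered so that \eqref{eq:tri} holds for all $i,i'$ whenever $j'\ge j$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:omitted}.
\end{proof}

\section{Applications}\label{sec:applications}
We first record three extensions that apply to every instance with ordered costs. With \emph{penalties}, each unit of client $j$ may be left unserved at a given cost depending on $j$. With \emph{outliers}, a given number of units may be left unserved for free. With \emph{load-dependent costs}, facility $i$ costs $F_i(q)$ when it serves $q\in\{0,\dots,b_i\}$ units. Here $F_i$ is nondecreasing, integer-valued, and computable in polynomial time, and $F_i(0)=0$.

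\begin{lemma}\label{lem:extend}
The O-CFL with penalties and outliers admits a polynomial-time $\Gamma$-approximation. If facility costs are also load-dependent, it admits a polynomial-time $4\Gamma$-approximation.
\end{lemma}
\begin{proof}
For each client $j$, add a facility with zero opening cost and capacity $d_j$. Its cost is the penalty for $j$ and infinite for all other clients. Rank these facilities lowest. If $i'$ is one of them, the right side of \eqref{eq:tri} is finite only for $j=j'$, when the inequality is trivial.

For outliers, add a facility of highest rank with all costs zero, whose capacity is the number of outliers. If $i$ is this facility, the left side of \eqref{eq:tri} is zero.

For load-dependent costs and $t\ge0$, let $b_{i,t}$ be the largest load with $F_i(b_{i,t})\le2^t-1$, and let $b_{i,-1}=0$. Replace $i$ by consecutively ranked copies, one for each $t$ with $b_{i,t}>b_{i,t-1}$. Copy $t$ has capacity $b_{i,t}-b_{i,t-1}$ and opening cost $2^t-1$. The costs remain ordered.

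A load of cost zero fits in copy $0$. A load $q$ with $2^{t-1}\le F_i(q)<2^t$ fits in the copies up to $t$, which cost less than $2^{t+1}\le4F_i(q)$. Conversely, if $t$ is the largest open copy, the total load is at most $b_{i,t}$, and its true cost is at most the opening cost of that copy.
\end{proof}

Throughout the rest of this section, $\dist$ is an arbitrary metric.

\subsection{Transport Rates and Priorities}
Let facility $i$ have a unit production cost $\kappa_i\ge0$, a transport rate $\sigma_i\ge0$, and a service zone $J_i\subseteq J$. Set $c_{ij}=\kappa_i+\sigma_i\dist(i,j)$ for $j\in J_i$, and $c_{ij}=\infty$ otherwise.

The CFL with transport rates has $J_i=J$ for all $i$. The priority CFL has equal rates and zones that form a chain. More generally, zones are \emph{laminar} if any two are nested or disjoint, as with local, regional, and national warehouses.

\begin{theorem}\label{thm:rates}
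The CFL with arbitrary transport rates admits a polynomial-time $\Gamma$-approximation. So does the CFL with equal rates and laminar zones, and in particular the priority CFL.
\end{theorem}
\begin{proof}
Number the facilities by nonincreasing rate in the first case, and by nondecreasing zone size in the second. Let $i\ge i'$, and suppose that the right side of \eqref{eq:tri} is finite. Then $j'\in J_i\cap J_{i'}$, so $j\in J_{i'}\subseteq J_i$. Since $\sigma_i\le\sigma_{i'}$,
\[
 c_{ij}\le\kappa_i+\sigma_i\dist(i,j')+\sigma_{i'}\dist(i',j')+\sigma_{i'}\dist(i',j)\le c_{ij'}+c_{i'j'}+c_{i'j}.
\]
The result follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Capacitated Production and Distribution}
We are given plants and customers in a metric space, and periods $1,\dots,T$. Production at plant $p$ in period $s$ has a setup cost, a hard capacity, and a unit cost $\kappa_{ps}\ge0$. Customer $v$ has a demand in each period $t$, which must be produced no later than $t$. Storing one unit from period $s$ to period $s+1$ costs $h_s\ge0$, and shipping it from $p$ to $v$ costs $\dist(p,v)$. The objective is to minimize the total setup, production, storage, and shipping cost.

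For one plant and one customer, this is single-item capacitated lot-sizing, which has an approximation scheme \citep{vHW}. \citet{Li} gave a constant factor for several items at one plant. These results do not cover several plants in a general metric.

\begin{theorem}\label{thm:production}
Capacitated production and distribution admits a polynomial-time $\Gamma$-approximation.
\end{theorem}
\begin{proof}
Take the pairs $(p,s)$ as facilities and the pairs $(v,t)$ with positive demand as clients. Let $h(s,t)=h_s+\dots+h_{t-1}$. The unit cost is $\kappa_{ps}+\dist(p,v)+h(s,t)$ if $s\le t$, and infinite otherwise. Rank earlier periods higher.

Let $i\ge i'$ have periods $s\le s'$, and let $j,j'$ have periods $t,t'$. If the right side of \eqref{eq:tri} is finite, then $s'\le\min\{t,t'\}$. Hence
\[
 h(s,t)=h(s,s')+h(s',t)\le h(s,t')+h(s',t).
\]
The production and shipping terms satisfy \eqref{eq:tri} by the triangle inequality. Thus the costs are ordered, and Theorem~\ref{thm:main} applies.
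\end{proof}

\subsection{Location Routing with Heterogeneous Vehicles}
In this problem, depot $r$ has opening cost $\phi_r$, hard capacity $b_r$, and any number of vehicles of capacity $Q_r\in\mathbb N^+$. A tour starts and ends at an open depot $r$ and delivers at most $Q_r$ units, and demands may be split. The objective is to minimize the total opening cost and tour length. We may assume $Q_r\le b_r$. Identical tours are stored with a binary repetition count.

For a common vehicle capacity $Q$, \citet{CDM} obtained a constant factor while exceeding the depot capacities by $\varepsilon Q$. \citet{ZX} removed the excess when $b_r\ge Q$ for all $r$. Smaller depots correspond to $Q_r=\min\{Q,b_r\}$ in our model. We use the following combination of two of their lemmas.

\begin{lemma}[{\citealp[Lemmas~6 and~12]{ZX}}]\label{lem:zx}
Let $Q\in\mathbb N^+$, and let $x$ be a feasible assignment of integer demands to depots with integer capacities at least $Q$. Let $\mathcal T$ be a tree connecting these clients and depots. In polynomial time, we can serve the same demands within the same capacities by trees of total length at most
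$10\bigl(\frac1Q\sum_{r,j}\dist(r,j)x_{rj}+\dist(\mathcal T)\bigr)$.
Each tree is rooted at one of the depots and serves at most $Q$ units.
\end{lemma}

Let $\tau$ be the length of a minimum spanning tree of $J$, and let $K$ be the number of distinct values $\lfloor\log_2Q_r\rfloor$.

\begin{theorem}\label{thm:routing}
For location routing with heterogeneous vehicles, a feasible solution of cost at most $40\Gamma\,\OPT+20K\tau$ can be found in polynomial time. If all demands and depot capacities are multiples of an integer $Q^*\ge\max_rQ_r$, there is a polynomial-time $2\Gamma$-approximation.
\end{theorem}
\begin{proof}
Consider the CFL with rates $\sigma_r=2/Q_r$ and opening costs $\phi_r+2\dist(r,J)$. A tour from $r$ that visits $j$ has length at least $2\dist(r,j)$. Hence the tours of any solution pay for its assignment cost; this is the radial bound of \citet{HR}. They also pay for the terms $2\dist(r,J)$ of the depots in use. The CFL optimum is thus at most $2\OPT$, and Theorem~\ref{thm:rates} gives an integral solution of cost at most $2\Gamma\OPT$.

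For each power of two $Q$, consider the class of open depots with $Q\le Q_r<2Q$ and the demand assigned to them. If the class is nonempty, let $\mathcal T$ consist of a minimum spanning tree of $J$ and an edge from each of these depots to its nearest client. Apply Lemma~\ref{lem:zx}, and double each tree to obtain a tour.

Since $1/Q\le\sigma_r$, these tours cost at most $20$ times the sum of $\tau$, the assignment cost of the class, and its distances $\dist(r,J)$. Summing over the at most $K$ classes and adding the opening costs proves the first claim.

For the second claim, use the opening costs $\phi_r$, so the CFL optimum is at most $\OPT$. An optimal assignment to the chosen depots can be taken in multiples of $Q^*$. Serve each positive $x_{rj}$ by $\lceil x_{rj}/Q_r\rceil\le2x_{rj}/Q_r$ direct round trips. They cost at most twice the assignment cost.
\end{proof}

\section{Omitted Proofs}\label{sec:omitted}
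\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Set cover with $N$ elements and polynomially many sets is NP-hard to approximate within $o(\log N)$ \citep{DS}. By duplicating sets, we may assume that every element lies in at least two sets.

\paragraph{Two metrics.}
The reduction follows the one for facility location with several groups of outliers \citep{IV}. Create a client $(X,e)$ of unit demand for every set $X$ and element $e\in X$. For each set $X$, create a facility with opening cost one and capacity $|X|$. For each element $e$, create a facility with opening cost zero, whose capacity is one less than the number of sets containing $e$. Client $(X,e)$ has cost zero to facilities $X$ and $e$, and cost one to all others.

The costs of the set facilities are metric: place these facilities at pairwise distance one, and place each client at its set. The same holds for the element facilities.

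A cover of size $k$ gives a solution of cost $k$. Conversely, consider an integral solution. For each element $e$, some client $(X,e)$ is not served by facility $e$. Either $X$ is open, or this client pays one. Choosing these sets $X$ gives a cover whose size is at most the cost of the solution. This proves (a).

\paragraph{Ranked clients.}
Take the sets as facilities, each with opening cost $F=N^{N+1}$, and take the elements $1,\dots,N$ as clients. Let $d_j=N^{N-j}$. Let $c_{ij}=N^j$ if set $i$ contains $j$, and $c_{ij}=N^{j+1}$ otherwise. For $j'>j$, we have $c_{ij}\le N^{j+1}\le c_{ij'}$, so \eqref{eq:tri} holds. It is trivial for $j'=j$. All numbers have polynomial encoding length.

A client covered by an open set costs $F/N$, and any other client costs $F$. Hence a cover of size $k$ gives a solution of cost $(k+1)F\le2kF$. Conversely, a solution of cost $k'F$ gives a cover of size at most $k'$, by adding one set for each uncovered element. This proves (b).
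\end{proof}

\end{document}
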